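\documentclass[a4paper,11pt]{article}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\EE}{\mathbb E}
\newcommand{\X}{\mathbf X}
\newcommand{\CT}{\mathcal T}
\newcommand{\CS}{\mathcal S}
\newcommand{\CN}{\mathcal N}
\newcommand{\SF}{\mathscr F}
\newcommand{\SG}{\mathscr G}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}

\title{A Bichteler--Dellacherie theorem for non-explosion\\ of branched rough differential equations}
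\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the drivers for which a growth condition on the coefficients of a branched rough differential equation, with no control of their derivatives, prevents explosion. For a random branched rough path of arbitrary roughness, all equations with smooth coefficients of linear growth obey a linear a priori bound in probability if and only if the driver is a semimartingale carrying its It\^o lift. Non-explosion itself is equivalent to the same property holding to the left of every stopping time. We also obtain the characterisation for growth conditions on the elementary differentials up to any given order, and for strong completeness. In particular, every lift of a fractional Brownian motion with $H\neq\frac12$ drives an exploding equation with bounded smooth coefficients, and the drivers whose equations are always strongly complete are those of bounded variation to the left of every time.
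\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

Rough path theory, initiated by Lyons \cite{Lyo}, solves differential equations driven by an irregular signal one realisation at a time, once the signal has been \emph{lifted}, that is, supplied with substitutes for its iterated integrals. The branched rough paths of Gubinelli \cite{Gub} index these integrals by rooted trees and do not impose the chain rule. They put It\^o equations, Stratonovich equations and equations driven by fractional Brownian motion on the same footing, and for local solutions all lifts are equally good. Global solutions are another matter. An It\^o equation with smooth coefficients of linear growth does not explode, however fast the coefficients oscillate. The non-explosion criteria of rough path theory also restrict their derivatives.

We consider branched rough differential equations (RDEs)
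\begin{equation}\label{eq:rde}
 \mathrm dY_t=b(Y_t)\dd t+\phi(Y_t)\dd\X_t
\end{equation}
with smooth coefficients. Criteria for their global existence were given by Davie \cite{Dav}, Lejay \cite{Lej}, Riedel and Scheutzow \cite{RS}, Bailleul and Catellier \cite{BC}, and Li and Ying \cite{LY}. For branched drivers of arbitrary regularity, Ying \cite{Ying} allows $b$, $\phi$ and the derivatives of $\phi$ to grow at prescribed rates. Agabiti, Bonicelli and Zambotti \cite{ABZ} obtain a priori bounds when the elementary differentials $\phi$, $D\phi\,\phi,\dots$ are globally Lipschitz. These criteria hold for every driver of a given regularity. Where they are known to be sharp, this is shown by choosing an unfavourable driver, such as the pure area paths of \cite{Ying}, which says little about the driver one is actually given. Indeed, it is pointed out in \cite{Ying} that the criterion there does not see the lift, although a change of lift can improve or worsen the growth conditions.

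This leads to the question answered in this article: \emph{for which random rough paths does a growth condition suffice?} We assume nothing about the law of $\X$ and allow any finite $p$-variation. Consider the bound
\begin{equation}\label{eq:apriori}
 \lim_{R\to\infty}\ \sup_{Y_0}\ \PP\Big(\sup_{t\le T}|Y_t|>R(1+|Y_0|)\Big)=0 ,
\end{equation}
where $|Y_t|=\infty$ from the explosion time on. The basic case of Theorem~\ref{thm:apriori} reads as follows.
\begin{quote}
\emph{The bound \eqref{eq:apriori} holds for all smooth $b,\phi$ of linear growth if and only if, on $[0,T]$, the underlying path is a semimartingale and $\X$ is its It\^o lift.}
\end{quote}
So one qualitative property of the equations singles out both the class of noises and the rule of integration. Theorem~\ref{thm:explosion} treats explosion itself. Explosion can only occur at a stopping time to the left of which $\X$ fails to be an It\^o lift. Conversely, given such a time, some equation with bounded smooth coefficients explodes no later than that time, up to an event of arbitrarily small probability.

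Both theorems are proved for a hierarchy of growth conditions, indexed by $k\ge1$, in which $b$ and the elementary differentials of order at most $k$ grow linearly. The matching drivers are those for which $t\mapsto\X_{0t}$ is a semimartingale whose It\^o logarithm has no component of order above $k$. It\^o lifts correspond to $k=1$, and Stratonovich lifts appear at $k=2$. We draw three consequences in Section~\ref{sec:sharp}.
\begin{itemize}
\item Among the adapted lifts of a semimartingale, only the It\^o lift is non-explosive under linear growth.
\item No growth condition in the hierarchy suffices for any lift of a fractional Brownian motion with $H\ne\frac12$. For the sum of a Brownian motion and an independent fractional Brownian motion with $H>\frac12$, lifted by It\^o's formula, linear growth prevents explosion exactly when $H>\frac34$.
\item Growth conditions give strong completeness, meaning non-explosion from all initial points simultaneously, only for drivers of bounded variation to the left of every time. For Brownian motion, the failure of strong completeness with bounded smooth coefficients is the theorem of Li and Scheutzow \cite{LS}.
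\end{itemize}

The implications from regularity to non-explosion rest on the classical Lyapunov argument for It\^o equations, and the new content lies in their converses. These use the theorem of Bichteler and Dellacherie \cite{Bic,DM}, which characterises semimartingales by testing against all elementary predictable integrands. Our task is to replace these integrands by the smooth feedback of one autonomous equation in a fixed dimension. Several ingredients are borrowed. Lemma~\ref{lem:convex} is a signed version of a lemma of Brannath and Schachermayer \cite{BS}. The choice of generic directions in Lemma~\ref{lem:memory} follows the embedding arguments of Ma\~n\'e \cite{Man} and Hunt and Kaloshin \cite{HuK}. Letting a random initial point select a favourable coefficient is an idea of \cite{LS}.

Finally, we remark that the exploding equations depend on the law of the driver and that the derivatives of their coefficient $\phi$ grow very fast. Our results therefore say nothing about globally Lipschitz coefficients. They also need the drift, which serves as a clock and as a memory (see Example~\ref{ex:drift}).

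\subsection{Strategy for explosion}

Suppose for simplicity that the underlying path $X$ is as far from a semimartingale as possible on every interval $[s,1]$. Think of a bounded predictable integrand as a bet and of its integral as the gain. One can then find consecutive time intervals in $[0,1]$, and a bet on each, such that the gains tend to infinity with high probability. We want a solution of \eqref{eq:rde} to place these bets. There are two obstacles.

First, smooth coefficients cannot carry out ever finer operations inside a compact set, so the $n$-th bet must be placed far from the origin. Since a bet may pass through large losses, the account on which it is placed may return to zero. We therefore use two accounts in turn. While one of them bets, the other rests at a large value and keeps the solution far out.

Second, the $n$-th bet may depend on fine details of the whole past, including the period which the solution spent near the origin. Those details must have been recorded at the time. This is possible because writing is cheap: a single smooth drift can store infinitely many bits in two coordinates, provided that their amplitudes decay fast enough. Only reading a bit requires large derivatives, and each bit is read far from the origin.

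\subsection{Notations}

We fix $d\ge1$ and $p\ge1$ and set $N=\lfloor p\rfloor$. The letters $\sigma,\rho$ denote trees, $f,g$ denote forests, and $\tau,S$ denote stopping times. We write $C_b^\infty$ for the smooth functions which are bounded together with all their derivatives. A set $\mathcal K$ of random variables is \emph{bounded in probability on} an event $A$ if $\sup_{I\in\mathcal K}\PP(A\cap\{|I|>R\})\to0$ as $R\to\infty$. Partitions of time intervals are deterministic.

\section{Preliminaries}

We recall the parts of the theory that we need from \cite{Gub,HK}, in coordinates suited to our purpose.

\subsection{Rooted labelled trees and the Butcher group}

Let $\CT$ be the set of non-empty rooted trees with vertices labelled by $\{1,\dots,d\}$. A forest $f$ is a finite commutative product of trees, and its order $|f|$ is its number of vertices. The empty forest is $\one$. Every tree has a unique expression $[f]_a$, obtained by joining the trees of $f$ to a new root labelled $a$. We put $\bullet_a=[\one]_a$ and $\CT_N=\{\sigma\in\CT:|\sigma|\le N\}$.

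Let $G=\R^{\CT_N}$. For $z\in G$, write $z^f$ for the product of the coordinates $z^\sigma$ over the trees of $f$, with $z^\one=1$. The Connes--Kreimer coproduct $\Delta f=\sum f_{(1)}\otimes f_{(2)}$ is multiplicative and satisfies
\[
 \Delta[f]_a=[f]_a\otimes\one+(\mathrm{id}\otimes[\,\cdot\,]_a)\Delta f .
\]
The formula $(z\star w)^f=\sum z^{f_{(1)}}w^{f_{(2)}}$ makes $G$ a group with identity $0$ and polynomial operations, the truncated Butcher group. The dilations $(\delta_\lambda z)^\sigma=\lambda^{|\sigma|}z^\sigma$, $\lambda>0$, are automorphisms.

For a smooth function $F$ on $G$, let $\partial_fF(z)$ be the coefficient of $w^f$ in the Taylor series of $w\mapsto F(z\star w)$ at $0$. It is zero if $f$ contains a tree outside $\CT_N$. Directly from the definition,
\begin{equation}\label{eq:rules}
\begin{gathered}
 \partial_f(FF')=\sum_{gg'=f}\partial_gF\,\partial_{g'}F',\qquad
 \partial_f\big(F(z_0\star\cdot)\big)=(\partial_fF)(z_0\star\cdot),\\
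 \partial_f(F\circ\delta_\lambda)=\lambda^{|f|}(\partial_fF)\circ\delta_\lambda .
\end{gathered}
\end{equation}
A \emph{one-form} is a smooth map $h=(h_1,\dots,h_d):G\to\R^d$. We set
\[
 h_{[f]_a}=\partial_fh_a,\qquad \|h\|_k=\max_{|\sigma|\le k}\ \sup_{z\in G}|h_\sigma(z)| .
\]
For $\sigma=[f]_a\in\CT_N$, let $\ell^\sigma$ be the one-form with $\ell^\sigma_a(z)=z^f$ and all other components zero. The recursion for $\Delta$ says that $(z\star w)^\sigma=z^\sigma+\sum_\rho\ell^\sigma_\rho(z)w^\rho$, that is,
\begin{equation}\label{eq:affine}
 z\star w=z+L(z)w,\qquad L(z)=\big(\ell^\sigma_\rho(z)\big)_{\sigma,\rho\in\CT_N}.
\end{equation}
We have $\ell^\sigma_\sigma=1$, and $\ell^\sigma_\rho=0$ for any other $\rho\in\CT$ with $|\rho|\ge|\sigma|$. Hence $L(z)$ is invertible with polynomial inverse. We write $\ell_\rho=(\ell^\sigma_\rho)_{\sigma\in\CT_N}$, and $\ell_a=\ell_{\bullet_a}$.

\subsection{Branched rough paths}

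A \emph{branched $p$-rough path} is a continuous path $Z:[0,\infty)\to G$ with $Z_0=0$ whose increments $\X_{st}=Z_s^{-1}\star Z_t$ satisfy
\[
 |\X^\sigma_{st}|\le\varpi(s,t)^{|\sigma|/p},\qquad s\le t,\quad\sigma\in\CT_N,
\]
for some continuous superadditive $\varpi$ vanishing on the diagonal. We may assume $\varpi(s,t)\ge t-s$. H\"older rough paths are a special case. We call $\X$ a \emph{lift} of the path $X=(Z^{\bullet_a})_{a\le d}$.

We write $A_{st}\approx A'_{st}$ if there is $\theta>1$ such that $A_{st}-A'_{st}=O(\varpi(s,t)^\theta)$ on every compact time interval under consideration. The sum of such differences over a partition tends to zero with the mesh. For a one-form $h$, the rough integral is the unique additive functional such that
\begin{equation}\label{eq:integral}
 \int_s^th(Z)\dd\X\approx\sum_{\sigma\in\CT_N}h_\sigma(Z_s)\X^\sigma_{st}.
\end{equation}

\begin{lemma}\label{lem:telescope}
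Let $\sigma\in\CT_N$ and $z_0\in G$. If $h=\ell^\sigma(z_0^{-1}\star\cdot)$ near $Z([s,t])$, then
\[
 \int_s^th(Z)\dd\X=(z_0^{-1}\star Z_t)^\sigma-(z_0^{-1}\star Z_s)^\sigma .
\]
\end{lemma}
\begin{proof}
Put $w_r=z_0^{-1}\star Z_r$. For $s\le r\le r'\le t$ we have $w_{r'}=w_r\star\X_{rr'}$. By \eqref{eq:rules} and \eqref{eq:affine}, $w^\sigma_{r'}-w^\sigma_r=\sum_\rho h_\rho(Z_r)\X^\rho_{rr'}$. The Riemann sums therefore telescope.
\end{proof}

Let $b,\phi_1,\dots,\phi_d$ be smooth vector fields on $\R^m$. The \emph{elementary differentials} $\phi_\sigma$, $\sigma\in\CT$, are defined recursively by the following identity of formal power series in commuting variables $(w^\rho)_{\rho\in\CT}$:
\begin{equation}\label{eq:elem}
 \phi_a\Big(y+\sum_{\rho\in\CT}\phi_\rho(y)w^\rho\Big)=\sum_f\phi_{[f]_a}(y)\,w^f .
\end{equation}
For instance, $\phi_{\bullet_a}=\phi_a$ and $\phi_{[\bullet_c]_a}=D\phi_a\,\phi_c$. In the notation of \cite{Ying}, $\phi_{[f]}=\partial^f_X\phi$. Following Davie, a path $Y$ \emph{solves} \eqref{eq:rde} if
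\begin{equation}\label{eq:davie}
 Y_t-Y_s\approx b(Y_s)(t-s)+\sum_{\sigma\in\CT_N}\phi_\sigma(Y_s)\X^\sigma_{st}.
\end{equation}
We use the standard local theory \cite{Gub,HK,FZ,Bai}, in which \eqref{eq:davie} is equivalent to the formulation by controlled paths. Each initial point has a unique maximal solution, defined on $[0,\xi)$ with $\xi>0$ and unbounded if $\xi<\infty$. It depends measurably and non-anticipatively on the initial point and on $Z$. We call $\xi$ the explosion time.

\begin{lemma}\label{lem:elem}
Let $h$ be a one-form. The vector fields $\phi_a(z,u)=(\ell_a(z),h_a(z))$ on $G\times\R$ have elementary differentials $\phi_\sigma(z,u)=(\ell_\sigma(z),h_\sigma(z))$, $\sigma\in\CT$.
\end{lemma}
\begin{proof}
Suppose the claim holds for the trees of $f$. Since $\phi_a$ does not depend on $u$, the coefficient of $w^f$ on the left of \eqref{eq:elem} is its coefficient in $\phi_a(z+L(z)w)=\phi_a(z\star w)$. This is $\partial_f\phi_a(z)$, which proves the claim for $[f]_a$.
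\end{proof}

\begin{definition}
Let $k\ge1$ be an integer. Equation \eqref{eq:rde} with smooth coefficients is \emph{$k$-linear} if
\[
 |b(y)|+\sum_{|\sigma|\le k}|\phi_\sigma(y)|\le C(1+|y|)
\]
for some $C$ and all $y$. It is \emph{$k$-bounded} if $b\in C_b^\infty$ and $\phi_\sigma$ is bounded for every $|\sigma|\le k$.
\end{definition}

Thus $1$-linear simply means that $b$ and $\phi$ are smooth and of linear growth.

\subsection{Regular drivers and singular times}

From now on $\X$ is a random branched $p$-rough path on a complete probability space $(\Omega,\SF,\PP)$. We fix a $\sigma$-field $\SG\subset\SF$, and all initial conditions are $\SG$-measurable. Let $(\SF_t)$ be the right-continuous and completed filtration generated by $\SG$ and $Z$. Solutions are then adapted and explosion times are stopping times. The main case is that of trivial $\SG$, where initial conditions are deterministic. The choice $\SG=\SF$ will give the results on strong completeness. When we pass to a measure $\PP(\cdot\mid A)$, we complete the filtration again.

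\begin{definition}\label{def:regular}
Let $s\ge0$, let $\tau$ be a stopping time, and let $A\subset\{s<\tau<\infty\}$ be an event with $\PP(A)>0$. We say that $\X$ is \emph{$k$-regular on $[s,\tau]$ given $A$} if, under $\PP(\cdot\mid A)$, the process $(Z_{t\wedge\tau})_{t\ge s}$ is a semimartingale and its \emph{It\^o logarithm}
\[
 M_t=\int_s^{t\wedge\tau}L(Z_r)^{-1}\dd Z_r
\]
satisfies $M^\sigma=0$ for all $\sigma\in\CT_N$ with $|\sigma|>k$. If $A=\Omega$, we omit ``given $A$''.

A stopping time $\tau$ with values in $(0,\infty]$ is \emph{$k$-singular} if there are no $s$ and $A$ as above such that $\X$ is $k$-regular on $[s,\tau]$ given $A$. We say that $\X$ is \emph{$k$-regular from the left} if every $k$-singular time is almost surely infinite.
\end{definition}

We have $\mathrm dZ=L(Z)\dd M$ and $\mathrm dM^{\bullet_a}=\mathrm dX^a$. Hence $1$-regularity means that $X$ is a semimartingale and
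\begin{equation}\label{eq:itolift}
 \mathrm dZ^{[f]_a}=Z^f\dd X^a,\qquad [f]_a\in\CT_N,
\end{equation}
in It\^o's sense. In other words, $\X$ is the \emph{It\^o lift} of $X$. For $k\ge N$, regularity just means that $Z$ is a semimartingale.

By \eqref{eq:affine}, $\X_{rt}=L(Z_r)^{-1}(Z_t-Z_r)$. So whenever $(Z_{t\wedge\tau})_{t\ge s}$ is a semimartingale, $K$ is continuous and adapted, and $\tau'$ is a stopping time with $s\le\tau'\le\tau$ almost surely, we have
\begin{equation}\label{eq:riemann}
 \sum_jK_{t_j}\X^\sigma_{t_j\wedge\tau',\,t_{j+1}\wedge\tau'}\longrightarrow\int_s^{t\wedge\tau'}K\dd M^\sigma
\end{equation}
in probability, as the mesh of the partition $(t_j)$ of $[s,t]$ tends to zero.

We use the Bichteler--Dellacherie theorem in the following form \cite{Bic}, \cite[VIII.80]{DM}. A continuous adapted real process $V$ on $[s,T]$ is a semimartingale if the sums $\sum_jK_j(V_{t_{j+1}}-V_{t_j})$ are bounded in probability. Here $(t_j)$ ranges over all partitions of $[s,T]$, and $K_j$ over the $\SF_{t_j}$-measurable variables taking finitely many values in $[-1,1]$. Conversely, if $V$ is a semimartingale, then the variables $\sup_{t\le T}|\int_s^tK\dd V|$, with $K$ predictable and $|K|\le1$, are bounded in probability.

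\section{A priori estimates and gains of strategies}

Throughout Sections 3 and 4 we fix $k\ge1$. The horizon $T>0$ is arbitrary.

\subsection{An a priori estimate for regular drivers}

\begin{proposition}\label{prop:ito}
Suppose that $\X$ is $k$-regular on $[s,\tau]$ given $A$, and that \eqref{eq:rde} is $k$-linear. Then the random variables
\[
 \sup\Big\{\frac{1+|Y_t|}{1+|Y_s|}:\ s\le t\le\tau\wedge T,\ t<\xi\Big\},
\]
where $Y$ ranges over the maximal solutions with $\xi>s$ on $A$, are bounded in probability on $A$.
\end{proposition}
\begin{proof}
We work under $\PP(\cdot\mid A)$. Let $\tau_n=\tau\wedge\inf\{t\in[s,\xi):|Y_t|\ge n\}$. Then $\tau_n<\xi$ and $\tau_n\uparrow\tau\wedge\xi$. Sum \eqref{eq:davie} over a partition of $[s,t]$ stopped at $\tau_n$, and let the mesh tend to zero. By \eqref{eq:riemann}, we obtain the It\^o equation
\[
 Y_{t\wedge\tau_n}=Y_s+\int_s^{t\wedge\tau_n}b(Y_r)\dd r+\sum_{|\sigma|\le k\wedge N}\int_s^{t\wedge\tau_n}\phi_\sigma(Y_r)\dd M^\sigma_r .
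\]
Its coefficients have linear growth. The function $V(y)=\log(1+|y|^2)$ satisfies $|D^iV(y)|\le C(1+|y|)^{-i}$ for $i=1,2$. By It\^o's formula, $V(Y_{t\wedge\tau_n})-V(Y_s)$ is therefore a finite sum of integrals against the fixed semimartingales $t$, $M^\sigma$ and $\langle M^\sigma,M^\rho\rangle$. The integrands are predictable and bounded by a constant independent of $n$ and $Y$. Hence $\sup_{s\le t\le T}|V(Y_{t\wedge\tau_n})-V(Y_s)|$ is bounded in probability, uniformly in $n$ and $Y$. Now let $n\to\infty$.
\end{proof}

\subsection{Bounded gains imply regularity}

\begin{definition}
A \emph{strategy} $H$ consists of a partition $0=t_0<\dots<t_n=T$ and random one-forms $h^0,\dots,h^{n-1}$. Each $h^j$ is $\SF_{t_j}$-measurable, takes finitely many values, and satisfies $\|h^j\|_k\le1$. We put $H_0=0$ and $H_t=h^j$ for $t\in(t_j,t_{j+1}]$. The \emph{gain} of $H$ is the continuous adapted process
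\[
 I_t(H)=\sum_j\int_{t_j\wedge t}^{t_{j+1}\wedge t}h^j(Z)\dd\X,\qquad t\le T .
\]
We denote by $\CS(s)$ the set of strategies with $H_t=0$ for $t\le s$.
\end{definition}

Refining the partition does not change the gain. Thus $\CS(s)$ is convex and symmetric, and the gain is linear in $H$. The next proposition is the converse of Proposition~\ref{prop:ito} at the level of strategies.

\begin{proposition}\label{prop:gains}
Let $\tau$ be a stopping time, and let $A\subset\{s<\tau\le T\}$ have positive probability. If $\mathcal K=\{I_{\tau\wedge T}(H):H\in\CS(s)\}$ is bounded in probability on $A$, then $\X$ is $k$-regular on $[s,\tau]$ given $A$.
\end{proposition}
\begin{proof}
We work under $\QQ=\PP(\cdot\mid A)$.

We first show that $Z_{\cdot\wedge\tau}$ is a semimartingale. Fix $\sigma\in\CT_N$ and $R>0$, and let $\chi\in C_c^\infty(G)$ equal $1$ on $\{|z|\le R\}$. Given $(t_j)$ and $(K_j)$ as in the Bichteler--Dellacherie theorem, the one-forms $h^j=K_j\,\chi\ell^\sigma/\|\chi\ell^\sigma\|_k$ define a strategy in $\CS(s)$. On the event $\{\sup_{t\le T}|Z_t|<R\}$, Lemma~\ref{lem:telescope} gives
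\[
 \sum_jK_j\big(Z^\sigma_{t_{j+1}\wedge\tau}-Z^\sigma_{t_j\wedge\tau}\big)=\|\chi\ell^\sigma\|_k\,I_{\tau\wedge T}(H).
\]
So these sums are bounded in probability on that event, whose probability tends to one as $R\to\infty$. They are therefore bounded in probability, and $Z^\sigma_{\cdot\wedge\tau}$ is a semimartingale on $[s,T]$. It is constant after $T$.

Now let $\sigma=[f]_a\in\CT_N$ have order greater than $k$, so that $|f|\ge k$. Fix $t\in(s,T]$ and $\Lambda>0$. For $0<\lambda\le1$, set
\[
 h=\Lambda\lambda^{|f|}\,(\chi\ell^\sigma)\circ\delta_{1/\lambda}.
\]
Then $h=\Lambda\ell^\sigma$ on an open neighbourhood $O$ of $0$. By \eqref{eq:rules},
\[
 \|h\|_k\le\Lambda\lambda^{|f|-k+1}\|\chi\ell^\sigma\|_k\le\Lambda\lambda\|\chi\ell^\sigma\|_k .
\]
We fix $\lambda$ so small that $\|h\|_k\le1$.

Take a partition $(t_j)$ of $[s,t]$, and $\SF_{t_j}$-measurable variables $z_j$ taking finitely many values in $G$. By \eqref{eq:rules} again, the one-forms $h^j=h(z_j^{-1}\star\cdot)$ define a strategy in $\CS(s)$ vanishing after $t$. Let $E$ be the event that $\X_{t_jr}\in O$ for all $j$ and all $r\in[t_j,t_{j+1}]$. Let $z_j\to Z_{t_j}$ pointwise. On $E$, the compact sets $z_j^{-1}\star Z([t_j,t_{j+1}])$ eventually lie in $O$. By Lemma~\ref{lem:telescope}, the gains $I_{\tau\wedge T}(H)$ converge on $E$ to
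\[
 \Lambda\sum_j\X^\sigma_{t_j\wedge\tau,\,t_{j+1}\wedge\tau}.
\]
As the mesh tends to zero, $\QQ(E)\to1$, and this sum converges to $\Lambda M^\sigma_t$ by \eqref{eq:riemann}. Thus $\Lambda M^\sigma_t$ lies in the closure of $\mathcal K$ for convergence in $\QQ$-probability. This closure is bounded in probability and $\Lambda$ is arbitrary, so $M^\sigma_t=0$.
\end{proof}

\subsection{Large gains before a singular time}

To place infinitely many successful bets, we need each of them to succeed with probability close to one. This is provided by the following lemma, which is proved in Appendix~\ref{app}.

\begin{lemma}\label{lem:convex}
Let $\mathcal K$ be a convex symmetric set of real random variables and let $E$ be an event. Suppose that $\mathcal K$ is not bounded in probability on any event $A\subset E$ with $\PP(A)>0$. Then for all $r,\eps>0$ there is $I\in\mathcal K$ with $\PP(E\cap\{|I|\le r\})<\eps$.
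\end{lemma}

We also need bets which are smooth in time. A \emph{smoothed strategy} is a strategy $H$ together with functions $\eta_j\in C_c^\infty((t_j,t_{j+1}),[0,1])$. We write $\eta=\sum_j\eta_j$. With $I^j_t=\int_0^th^j(Z)\dd\X$, its gain is
\[
 J_t=\sum_j\int_0^t\eta_j\dd I^j=\sum_j\Big(\eta_j(t)I^j_t-\int_0^t\eta_j'(r)I^j_r\dd r\Big).
\]
The process $J$ is constant on intervals where $H$ vanishes. The identity
\[
 \int_s^t\eta_j\dd I^j=\eta_j(s)(I^j_t-I^j_s)+\int_s^t\eta'_j(r)(I^j_t-I^j_r)\dd r
\]
and \eqref{eq:integral} give
\begin{equation}\label{eq:J}
 J_t-J_s\approx\sum_{\sigma\in\CT_N}\eta(s)(H_s)_\sigma(Z_s)\,\X^\sigma_{st}.
\end{equation}
Let each $\eta_j$ increase to the indicator of $(t_j,t_{j+1})$ through unimodal functions. Then $J_T\to I_T(H)$ pointwise, because the $I^j$ are continuous.

\begin{lemma}\label{lem:stage}
Let $\tau$ be $k$-singular, let $S$ be a stopping time taking finitely many values in $[0,T]$, and let $r,\eps>0$. There are a stopping time $S'\ge S$ taking finitely many values in $[0,T]$, and a smoothed strategy vanishing outside $(S,S']$, whose gain satisfies
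\[
 \PP\big(\{S<\tau\le T\}\setminus\{S'<\tau,\ |J_T|>r\}\big)<\eps .
\]
\end{lemma}
\begin{proof}
Let $s<T$ be a value of $S$. By Proposition~\ref{prop:gains} and the singularity of $\tau$, Lemma~\ref{lem:convex} applies to $\{I_{\tau\wedge T}(H):H\in\CS(s)\}$ and the event $\{S=s<\tau\le T\}$. It gives $H^s\in\CS(s)$ with $|I_\tau(H^s)|>r$ on this event, up to an arbitrarily small probability. The strategy $H=\sum_s\one_{\{S=s\}}H^s$ vanishes up to time $S$. We may arrange that $|I_\tau(H)|>r$ on $\{S<\tau\le T\}$, outside an event of probability less than $\eps/3$.

Refine the partition of $H$, and let $S'$ be the first partition point $t$ with $|I_t(H)|>r$, or $T$ if there is none. Then $S'\ge S$ is a stopping time. If $|I_\tau(H)|>r$, then by continuity $|I_t(H)|>r$ for all $t$ in an interval to the left of $\tau$. So for a fine enough partition we have $S'<\tau$ and $|I_{S'}(H)|>r$, outside a further event of probability less than $\eps/3$.

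Finally, $H\one_{(0,S']}$ is a strategy with terminal gain $I_{S'}(H)$. A sufficiently accurate smoothing keeps the modulus of this gain above $r$, outside a further event of probability less than $\eps/3$.
\end{proof}

\section{Non-explosion of branched RDEs}

\subsection{Recording the past}

The next lemma stores a countable family of events in two real coordinates. The functions $\kappa_j$ which read them may have enormous derivatives, but the drift $\beta$ which writes them is in $C_b^\infty$.

\begin{lemma}\label{lem:memory}
Let $\eps>0$. For $j\in\N$, let $0\le s_j<s'_j\le T$ and $A_j\in\SF_{s_j}$. There exist $\beta\in C_b^\infty(\R\times G,\R^2)$, a $\SG$-measurable $\mu_0\in\R^2$ with $|\mu_0|\le1$, and smooth functions $\kappa_j:\R\times\R^2\to[0,1]$ with the following property. With probability at least $1-\eps$, the path
\[
 \mu_t=\mu_0+\int_0^t\beta(r,Z_r)\dd r
\]
satisfies $\kappa_j(t,\mu_t)=\one_{A_j}$ for all $j\in\N$ and all $t\in[s_j',T]$.
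\end{lemma}
\begin{proof}
\emph{Step 1: reduction to bits.} Up to a null set, $A_j$ belongs to the $\sigma$-field generated by $\SG$ and the variables $Z_r$, $r<s'_j$. It can therefore be approximated in probability by Boolean combinations of finitely many events, each of which lies in $\SG$ or has the form $\{Z_r\in O\}$ with $r<s_j'$ and $O$ Borel. Choose one such approximation for each $j$, with error less than $\eps2^{-j-1}$. List all the events used as $B_1,B_2,\dots$, and put $x=(\one_{B_i})_{i\ge1}$. We obtain sets $C_j\subset\{0,1\}^\N$, each depending on finitely many coordinates, such that $\one_{A_j}=\one_{C_j}(x)$ for all $j$ outside an event of probability $\eps/2$.

\emph{Step 2: writing.} If $B_i$ is one of the events taken from $\SG$, set $\Theta_i\equiv1$ and $q_i\equiv0$. Otherwise $B_i=\{Z_{r_i}\in O_i\}$. In that case, choose compact subsets of $O_i$ and of its complement which together carry most of the law of $Z_{r_i}$. Take $q_i\in C_c^\infty(G)$ equal to $1$ near the first and to $0$ near the second. Since $Z$ is continuous, we can make these choices, and choose $r'_i>r_i$, so that
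\[
 q_i(Z_t)=x_i\quad\text{for all }t\in[r_i,r_i']
\]
outside an event of probability $\eps2^{-i-1}$. Let $\Theta_i:\R\to[0,1]$ be smooth, zero on $(-\infty,r_i]$, positive on $(r_i,\infty)$, and equal to $1$ on $[r'_i,\infty)$.

Choose $0<\gamma_i\le2^{-i^2}$ so small that $\gamma_i\|\Theta'_i\|_\infty\le2^{-i}$ and that $\gamma_i\Theta_i'(t)q_i(z)$ has $C^i$-norm at most $2^{-i}$. For vectors $v_i$ in the unit disc, to be chosen in Step 3, define
\[
 \Phi(t,y)=\sum_i\gamma_i\Theta_i(t)y_iv_i,\qquad
 \beta(t,z)=\sum_i\gamma_i\Theta_i'(t)q_i(z)v_i,\qquad \mu_0=\Phi(0,x).
\]
The map $\Phi$ is continuous on $[0,T]\times\{-1,0,1\}^\N$, and $\beta\in C_b^\infty$. Only the bits from $\SG$ contribute to $\mu_0$, and $|\mu_0|\le1$. Outside the exceptional events, whose total probability is at most $\eps$, we have $\mu_t=\Phi(t,x)$ for all $t\le T$.

\emph{Step 3: choice of the directions.} Bits which are only partly written might conceal one another. We show that the $v_i$ can be chosen so that, for all $t\in[0,T]$ and $y\in\{-1,0,1\}^\N$,
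\begin{equation}\label{eq:injective}
 \Phi(t,y)=0\quad\Longrightarrow\quad \Theta_i(t)y_i=0\ \text{ for all }i .
\end{equation}
Take the $v_i$ independent and uniform in the disc, on an auxiliary probability space. Fix $i$ and $\delta>0$, and let $\Sigma$ be the set of $(t,y)$ with $\Theta_i(t)|y_i|\ge\delta$. Conditioning on all the other vectors shows that, for each point of $\Sigma$ and each $\varrho>0$, the probability that $|\Phi(t,y)|\le2\varrho$ is at most $(2\varrho/(\gamma_i\delta))^2$.

Let $\varrho=2^{-n^2}$. Split $\Sigma$ into at most $3^n(T/\varrho+1)$ cells, on each of which $y_1,\dots,y_n$ are constant and $t$ varies by at most $\varrho$. By the choice of the $\gamma_l$, the map $\Phi$ varies by at most $2\varrho$ on each cell. Picking one point in each cell, we see that $\Phi$ has a zero in $\Sigma$ with probability at most
\[
 3^n(T/\varrho+1)\big(2\varrho/(\gamma_i\delta)\big)^2 ,
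\]
which tends to zero as $n\to\infty$. Taking the union over $i$ and rational $\delta$, we see that almost every choice of $(v_i)$ satisfies \eqref{eq:injective}. We fix one.

\emph{Step 4: reading.} For every coordinate $i$ on which $C_j$ depends, $\Theta_i$ is positive on $[s'_j,T]$. By \eqref{eq:injective} and the linearity of $\Phi$ in $y$, the compact sets
\[
 \{(t,\Phi(t,y)):t\in[s_j',T],\ y\in C_j\},\qquad
 \{(t,\Phi(t,y)):t\in[s_j',T],\ y\in\{0,1\}^\N\setminus C_j\}
\]
are disjoint. Let $\kappa_j$ be a smooth function with values in $[0,1]$, equal to $1$ on the first set and to $0$ on the second.
\end{proof}

\subsection{An equation which follows a sequence of strategies}

Our equations live on $\R\times G\times\R^2\times\R^2$, which has dimension
\[
 m_*=|\CT_N|+5 .
\]
The coordinates $(t,z,\mu,u)$ are a clock, a copy of the driver, the memory, and two accounts. Let $e_n$ be the first basis vector of $\R^2$ for odd $n$, and the second for even $n$. The $n$-th strategy will act on the account $u\cdot e_n$, and it is enabled when the other account $u\cdot e_{n-1}$ lies in a prescribed window.

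\begin{proposition}\label{prop:machine}
Let $H^n$, $n\ge1$, be smoothed strategies with gains $J^n$. Let $W_n=[r_n,r_n']\subset[0,\infty)$, $n\ge0$, be intervals with $r_{n+1}\ge r_n'+3$, and let $\eps>0$. There are a $k$-bounded equation on $\R^{m_*}$, a path $\mu$ with $\mu_0$ being $\SG$-measurable and $|\mu_0|\le1$, and an event $\Omega_0$ with $\PP(\Omega_0)\ge1-\eps$, such that the following holds at every point of $\Omega_0$.

Let $T'\le T$, let $\CN\subset\N$ be finite, let $u_0\in\R^2$, and put $u_t=u_0+\sum_{n\in\CN}J^n_te_n$. Suppose that, whenever $t\le T'$ and $H^n_t\neq0$,
\begin{equation}\label{eq:window}
 |u_t\cdot e_{n-1}|\in W_{n-1}\ \text{ if }n\in\CN,\qquad
 \operatorname{dist}\big(|u_t\cdot e_{n-1}|,W_{n-1}\big)\ge2\ \text{ if }n\notin\CN .
\end{equation}
Then $Y_t=(t,Z_t,\mu_t,u_t)$ solves the equation on $[0,T']$.
\end{proposition}
\begin{proof}
\emph{Step 1: the coefficients.} Consider one of the smoothed strategies, $H$ say. Each $h^j$ takes finitely many values $h^{j,i}$, on disjoint events $A_{j,i}\in\SF_{t_j}$, and $\eta_j$ is supported in $[t_j',T]$ for some $t'_j>t_j$. Apply Lemma~\ref{lem:memory}, with error $\eps/2$, to the countable family of all triples $(t_j,t'_j,A_{j,i})$ arising from all the strategies. It gives $\beta$, $\mu$ and functions $\kappa_{j,i}$. Associate with $H$ the smooth function
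\[
 \Gamma(t,\mu,z)=\sum_j\eta_j(t)\sum_i\kappa_{j,i}(t,\mu)\prod_{i'<i}\big(1-\kappa_{j,i'}(t,\mu)\big)\,h^{j,i}(z).
\]
The weights of the $h^{j,i}$ are non-negative and their sum is at most one. Hence the functions $\Gamma^n$ associated with the $H^n$ satisfy
\begin{equation}\label{eq:Gamma}
 \|\Gamma^n(t,\mu,\cdot)\|_k\le1\quad\text{for \emph{all} }(t,\mu)\in\R\times\R^2 .
\end{equation}
Choose $R$ with $\PP(\sup_{t\le T}|Z_t|>R)\le\eps/2$. Let $\Omega_0$ be the event on which $\sup_{t\le T}|Z_t|\le R$ and the conclusion of Lemma~\ref{lem:memory} holds. On $\Omega_0$,
\begin{equation}\label{eq:read}
 \Gamma^n(t,\mu_t,\cdot)=\eta^n(t)H^n_t\qquad\text{for all }n\text{ and all }t\le T .
\end{equation}

Take $\chi_0,\chi\in C_c^\infty(G)$ with $\chi_0=1$ near $\{|z|\le R\}$ and $\chi=1$ near the support of $\chi_0$. Take smooth $\psi_n:\R\to[0,1]$ with $\psi_n(x)=1$ if $\operatorname{dist}(|x|,W_n)\le\frac12$, and $\psi_n(x)=0$ if this distance is at least $1$. By mollifying with a fixed kernel, we may assume that each derivative of $\psi_n$ is bounded uniformly in $n$. The supports of the $\psi_n$ are disjoint and leave every compact set. Define
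\begin{align*}
 b(t,z,\mu,u)&=\big(1,\ 0,\ \beta(t,z),\ 0\big),\\
 \phi_a(t,z,\mu,u)&=\Big(0,\ \chi(z)\ell_a(z),\ 0,\ \sum_{n\ge1}\psi_{n-1}(u\cdot e_{n-1})\,\chi_0(z)\,\Gamma^n_a(t,\mu,z)\,e_n\Big).
\end{align*}
The sum is locally finite, so $\phi$ is smooth. Clearly $b\in C_b^\infty$.

\emph{Step 2: the equation is $k$-bounded.} Write $\phi^z_\sigma$ and $\phi^u_\sigma$ for the $z$- and $u$-components of $\phi_\sigma$. The other components vanish. Thus $t$ and $\mu$ are frozen in \eqref{eq:elem}, and the functions $\kappa_{j,i}$ and $\eta_j$ are never differentiated.

The component $\phi^z_\sigma$ is a compactly supported smooth function of $z$ alone. The component $\phi^u_\sigma$ vanishes if $z\notin\operatorname{supp}\chi_0$. If $z\in\operatorname{supp}\chi_0$, then $\chi=1$ near $z$, and Lemma~\ref{lem:elem} gives $\phi^z_\rho=\ell_\rho(z)$. Therefore $z+\sum_\rho\phi^z_\rho w^\rho=z\star w$, and \eqref{eq:elem} yields
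\begin{equation}\label{eq:phiu}
 \phi^u_{[f]_a}=\sum_{n\ge1}\ \sum_{gg'=f}P_{n,g}\ \partial_{g'}\big(\chi_0\Gamma^n_a(t,\mu,\cdot)\big)(z)\ e_n .
\end{equation}
Here $P_{n,g}$ is the coefficient of $w^g$ in $\psi_{n-1}\big((u+\sum_\rho\phi^u_\rho w^\rho)\cdot e_{n-1}\big)$. It is a polynomial, depending only on $g$, in the derivatives of $\psi_{n-1}$ and the quantities $\phi^u_\rho\cdot e_{n-1}$ with $|\rho|\le|f|$. At each point, at most two values of $n$ contribute to \eqref{eq:phiu}. If $|f|<k$, the factors $\partial_{g'}(\chi_0\Gamma^n_a)$ are bounded uniformly in $n$, by \eqref{eq:rules} and \eqref{eq:Gamma}. Induction on $|\sigma|$ now shows that $\phi^u_\sigma$ is bounded for $|\sigma|\le k$.

\emph{Step 3: the path $Y$ is a solution.} Fix a point of $\Omega_0$ and $s\le T'$, and evaluate \eqref{eq:phiu} at $Y_s$. We have $\chi_0=1$ near $Z_s$. By \eqref{eq:read}, the terms with $H^n_s=0$ vanish. For every other $n$, condition \eqref{eq:window} says that $\psi_{n-1}$ is constant near $u_s\cdot e_{n-1}$, with value $1$ if $n\in\CN$ and $0$ otherwise. Hence, for every tree $\sigma$,
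\[
 \phi^z_\sigma(Y_s)=\ell_\sigma(Z_s),\qquad
 \phi^u_\sigma(Y_s)=\sum_{n\in\CN}\eta^n(s)(H^n_s)_\sigma(Z_s)\,e_n .
\]
The $z$-component of \eqref{eq:davie} now holds exactly, by \eqref{eq:affine}. The $u$-component follows from \eqref{eq:J}. The $t$-component is trivial. For the $\mu$-component, note that $\mu_t-\mu_s-\beta(s,Z_s)(t-s)=O(\varpi(s,t)^{1+1/p})$.
\end{proof}

\subsection{Characterisation of the a priori bound}

\begin{theorem}\label{thm:apriori}
Let $\X$ be a random branched $p$-rough path, $k\ge1$ and $T>0$. The following are equivalent.
\begin{enumerate}
\item[(i)] $\X$ is $k$-regular on $[0,T]$.
\item[(ii)] The bound \eqref{eq:apriori} holds for every $k$-linear equation, in any dimension.
\item[(iii)] The bound \eqref{eq:apriori} holds for every $k$-bounded equation on $\R^{m_*}$.
\end{enumerate}
For $k=1$, condition (i) says that $X$ is a semimartingale on $[0,T]$ and $\X$ is its It\^o lift.
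\end{theorem}
\begin{proof}
Proposition~\ref{prop:ito}, with $s=0$, $\tau=T$ and $A=\Omega$, shows that (i) implies (ii). Indeed, the supremum considered there is infinite on $\{\xi\le T\}$. Clearly (ii) implies (iii).

Suppose that (i) fails. By Proposition~\ref{prop:gains}, the gains $I_T(H)$ are not bounded in probability. So there are $\eps>0$ and, for each odd $n$, a smoothed strategy $H^n$ with $\PP(|J^n_T|>n^2)>2\eps$. Put $H^n=0$ for even $n$, and $W_n=\{3n\}$ for all $n$. Consider the equation given by Proposition~\ref{prop:machine}.

For odd $n$, take $\CN=\{n\}$ and $u_0=3(n-1)e_{n-1}$. The account $u_t\cdot e_{n-1}$ is constant, so \eqref{eq:window} holds on $[0,T]$. The solution started from $Y_0=(0,0,\mu_0,u_0)$ therefore satisfies $|Y_T|\ge|J^n_T|$ on $\Omega_0$. Since $1+|Y_0|\le3n$, we obtain
\[
 \PP\big(|Y_T|>\tfrac n3(1+|Y_0|)\big)>\eps
\]
for every odd $n$. Hence (iii) fails.
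\end{proof}

\subsection{Characterisation of explosion times}

\begin{theorem}\label{thm:explosion}
Let $\X$ be a random branched $p$-rough path and $k\ge1$.
\begin{enumerate}
\item[(a)] The explosion time of any $k$-linear equation is $k$-singular.
\item[(b)] Let $\tau$ be $k$-singular and $\eps>0$. There are a $k$-bounded equation on $\R^{m_*}$ and an initial condition whose explosion time satisfies
\[
 \PP(\xi\le\tau<\infty)\ge\PP(\tau<\infty)-\eps .
\]
\end{enumerate}
Consequently, $\xi=\infty$ almost surely for every $k$-linear equation and every initial condition if and only if $\X$ is $k$-regular from the left. It suffices to test the $k$-bounded equations on $\R^{m_*}$.
\end{theorem}
\begin{proof}
(a) Suppose that $\X$ is $k$-regular on $[s,\xi]$ given some $A\subset\{s<\xi<\infty\}$. Choose $T$ with $\PP(A\cap\{\xi\le T\})>0$. By Proposition~\ref{prop:ito}, $Y$ is almost surely bounded on $[s,\xi)$ on this event, which is impossible.

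(b) Choose $T$ with $\PP(T<\tau<\infty)<\eps/4$. We construct stopping times $S_n$, smoothed strategies $H^n$, random variables $U_n$ and windows $W_n=[r_n,r'_n]$ by induction. Start from
\[
 S_0=0,\qquad U_{-1}=U_0=0,\qquad r'_{-1}=r_0=r_0'=0 .
\]
At step $n\ge1$, put $r_n=r'_{n-1}+3$. Apply Lemma~\ref{lem:stage} with $S=S_{n-1}$, $r=r_n+r'_{n-2}$ and error $\eps2^{-n-2}$. This gives $S_n\ge S_{n-1}$ and a smoothed strategy $H^n$ vanishing outside $(S_{n-1},S_n]$. Set $U_n=U_{n-2}+J^n_T$, and choose $r'_n\ge r_n$ with $\PP(|U_n|>r'_n)<\eps2^{-n-2}$.

Let $E$ be obtained from $\{\tau\le T\}$ by removing the two exceptional events of every step. Then $\PP(E)\ge\PP(\tau<\infty)-3\eps/4$. We have $S_0<\tau$ and $|U_n|\ge|J^n_T|-|U_{n-2}|$. So by induction, on $E$,
\[
 S_n<\tau\quad\text{and}\quad|U_n|\in W_n\qquad\text{for all }n\ge0 .
\]

Apply Proposition~\ref{prop:machine} to these strategies and windows, with error $\eps/4$. Start the equation from $Y_0=(0,0,\mu_0,0)$. Fix a point of $E\cap\Omega_0$ and an integer $l\ge1$, and take $T'=S_l$, $\CN=\{1,\dots,l\}$ and $u_0=0$. If $t\le S_l$ and $H^n_t\ne0$, then $n\le l$ and $t\in(S_{n-1},S_n]$. At such a time the earlier strategies have finished and the later ones have not begun, so $u_t\cdot e_{n-1}=U_{n-1}$. Thus \eqref{eq:window} holds.

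By uniqueness, the maximal solution equals $(t,Z_t,\mu_t,u_t)$ on $[0,S_l]$. In particular $|Y_{S_l}|\ge|U_l|\ge3l$. This holds for every $l$, and $S_l<\tau$. Therefore $\xi\le\tau$ on $E\cap\Omega_0$, which proves (b).

The last assertion follows at once from (a) and (b).
\end{proof}

\section{Consequences and sharpness}\label{sec:sharp}

\subsection{Lifts of semimartingales}

When the underlying path is known to be a semimartingale, there is no need to localise to the left.

\begin{corollary}
Suppose that $X$ is an $(\SF_t)$-semimartingale. Then all equations with smooth coefficients of linear growth are almost surely non-explosive if and only if $\X$ is the It\^o lift of $X$.
\end{corollary}
\begin{proof}
The It\^o lift is non-explosive by Theorem~\ref{thm:apriori}. Let $\bar Z$ be defined recursively by \eqref{eq:itolift}, and suppose that $Z$ is not indistinguishable from $\bar Z$. Choose a tree $\sigma=[f]_a$ of least order for which $D=Z^\sigma-\bar Z^\sigma$ is not indistinguishable from $0$. For some $c>0$, the time $\tau=\inf\{t:|D_t|\ge c\}$ is finite with positive probability.

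Suppose that $\X$ were $1$-regular on $[s,\tau]$ given $A$. Stochastic integrals are unchanged by an absolutely continuous change of measure. On $A$ we would thus have $\mathrm dZ^\sigma=Z^f\dd X^a=\bar Z^f\dd X^a=\mathrm d\bar Z^\sigma$ on $[s,\tau]$. This contradicts $|D_s|<c=|D_\tau|$. So $\tau$ is $1$-singular, and Theorem~\ref{thm:explosion} applies.
\end{proof}

\begin{example}
Let $2<p<3$. The Stratonovich lift of a continuous semimartingale has $M^{[\bullet_c]_a}=\frac12\langle X^c,X^a\rangle$. It is $2$-regular, but not $1$-regular unless $X$ has bounded variation.

For general $p$, consider the pure area path with $Z^\sigma_t=t$ for one tree $\sigma$ of order $N$, and all other coordinates zero. Such paths are used in \cite[Section~5]{Ying}. Here $M=Z$, so the path is $N$-regular, while every time is $k$-singular for $k<N$. It therefore drives an exploding equation in which all elementary differentials of order less than $N$ are bounded. In particular, the levels $k=1,\dots,N$ of the hierarchy correspond to different classes of drivers.
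\end{example}

\subsection{Gaussian drivers}

In this subsection $\SG$ is trivial. The lift may be arbitrary, and need not be Gaussian or adapted to the filtration of $X$. The proof below adapts a classical argument on Gaussian semimartingales, cf.\ Stricker \cite{Str}.

\begin{corollary}\label{cor:gauss}
Let $X$ be a centred Gaussian process with stationary increments which is not a semimartingale on $[0,T]$ in its own filtration. Let $\X$ be any lift of $X$. For every $k\ge1$ and $\eps>0$, there are a $k$-bounded equation and a deterministic initial point such that $\PP(\xi\le T)\ge1-\eps$.
\end{corollary}
\begin{proof}
We use the following fact. If $q$ is a seminorm of a centred Gaussian vector and $\PP(q\le R)\ge\delta$, then $\EE q^2\le C_\delta R^2$. Indeed, every linear functional dominated by the seminorm has standard deviation at most $R/\delta$. So $q$ is an $(R/\delta)$-Lipschitz function of a standard Gaussian vector, and Gaussian concentration gives the bound.

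By Theorem~\ref{thm:explosion}, it suffices to show that $T$ is $k$-singular. If it is not, then $X$ is a semimartingale on some $[s,T]$, $s<T$, under some $\QQ=\PP(\cdot\mid A)$. Let $(\SF^X_t)$ be the augmented filtration of $X$. For a partition $(t_j)$ of $[s,T]$, put
\[
 \Delta_j=X_{t_{j+1}}-X_{t_j},\qquad D_j=\EE[\Delta_j\mid\SF^X_{t_j}].
\]
These variables are centred and jointly Gaussian under $\PP$. All bounds below are uniform in the partition.

The sum $\sum_j|\Delta_j|^2=|X_T|^2-|X_s|^2-2\sum_jX_{t_j}\cdot\Delta_j$ is bounded in $\QQ$-probability. By the fact above, $\sum_j\EE|\Delta_j|^2$ is bounded. With $K_j=D_j/|D_j|$, and $K_j=0$ if $D_j=0$, we have
\[
 \sum_j|D_j|=\sum_jK_j\cdot\Delta_j-\sum_jK_j\cdot(\Delta_j-D_j).
\]
The first sum on the right is bounded in $\QQ$-probability. The second has orthogonal terms and is bounded in $L^2(\PP)$. Using the fact again, $\sum_j\EE|D_j|$ is bounded. That is, $X$ is an $(\SF^X_t)$-quasimartingale on $[s,T]$ under $\PP$.

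For $r\in[0,s]$, Jensen's inequality shows that $X_{r+\cdot}-X_r$ is a quasimartingale on $[s-r,T-r]$ in its own, smaller, filtration. By stationarity of the increments, so is $X$. Finitely many such intervals cover $[0,T]$. Hence $X$ is a quasimartingale, and so a semimartingale, on $[0,T]$. This is a contradiction.
\end{proof}

\begin{example}
A fractional Brownian motion $B^H$ with $H\ne\frac12$ is not a semimartingale on any $[0,T]$ \cite{Rog}. It has branched lifts for every $H\in(0,1)$ \cite{TZ}. Corollary~\ref{cor:gauss} applies to all of them, with $T$ arbitrarily small.
\end{example}

\begin{example}
Let $d=1$, $2<p<3$ and $X=B+B^H$. Here $B$ is a Brownian motion and $B^H$ is an independent fractional Brownian motion with $H\in(\frac12,1)$. Lift $X$ by
\[
 \X^{[\bullet]}_{st}=\tfrac12\big((X_t-X_s)^2-(t-s)\big).
\]
Cheridito \cite{Che} proved that the law of $X$ on $[0,T]$ is equivalent to Wiener measure if $H>\frac34$, and that $X$ is not a semimartingale in its own filtration on $[0,T]$ if $H\le\frac34$. In the first case $\X$ is the It\^o lift. In the second, Corollary~\ref{cor:gauss} applies. So linear growth of smooth coefficients prevents explosion if and only if $H>\frac34$. The H\"older regularity, the quadratic variation and the formula for the lift are the same on both sides of this threshold.
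\end{example}

\subsection{Strong completeness}

For a fixed realisation of $\X$, call $t>0$ \emph{$k$-tame} if there is $s<t$ such that $Z$ has bounded variation on $[s,t]$ and the Stieltjes integral $\int_s^\cdot L(Z)^{-1}\dd Z$ has no component of order above $k$ on $[s,t]$. Let $\Omega_k$ be the event that some $t>0$ is not $k$-tame.

\begin{corollary}\label{cor:strong}
Outside $\Omega_k$, no $k$-linear equation explodes from any initial point. Conversely, for every $\eps>0$ there is a $k$-bounded equation on $\R^{m_*}$ which explodes from some initial point with probability at least $\PP(\Omega_k)-\eps$. Thus all $k$-linear equations are strongly complete if and only if $\PP(\Omega_k)=0$.
\end{corollary}
\begin{proof}
Take $\SG=\SF$. Then every random time is a stopping time, and every continuous local martingale is constant. So $\X$ is $k$-regular on $[s,\tau]$ given $A$ exactly when, almost surely on $A$, the two conditions in the definition of tameness hold on $[s,\tau]$.

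The first assertion is Theorem~\ref{thm:explosion}(a), applied to a single realisation on a one-point probability space. For the second, note that the set of $(\omega,t)$ with $t$ not $k$-tame is jointly measurable, since we may restrict to rational $s$ and compute variations and integrals by Riemann sums. By the measurable projection and section theorems, $\Omega_k$ is an event, and there is a random time $\tau$ which is finite and not $k$-tame on $\Omega_k$ and infinite elsewhere. This time is $k$-singular. Theorem~\ref{thm:explosion}(b) gives the equation, together with a random initial point from which it explodes.
\end{proof}

Let $X$ be a continuous semimartingale with non-constant martingale part, equipped with its It\^o lift for $2<p<3$. The first time at which $\sum_a\langle X^a\rangle$ reaches a given positive level is not tame, whenever it is finite. So $X$ drives an It\^o equation with bounded smooth coefficients which is complete but not strongly complete. This extends the result of \cite{LS} from Brownian motion to all such semimartingales, at the price of a larger state space.

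\subsection{Two hypotheses which cannot be removed}

\begin{example}
The left-sided condition in Theorem~\ref{thm:explosion} is strictly weaker than the condition in Theorem~\ref{thm:apriori}. Let $d=1$ and $1<p<2$. The deterministic path $X_t=t\sin(1/t)$ has bounded variation to the left of every $t>0$. So no equation with smooth coefficients of linear growth explodes. But $X$ has infinite variation on $[0,1]$, so \eqref{eq:apriori} fails for some bounded smooth equation. The reversed path $t\mapsto X_{(1-t)\vee0}-X_1$ has the singular time $1$, and it does drive an exploding equation with bounded smooth coefficients.
\end{example}

\begin{example}\label{ex:drift}
The drift cannot be omitted. Let $d=1$, and lift any continuous path $X$ of finite $p$-variation geometrically. If $b=0$, then $Y_t$ is the flow of $\phi$ at time $X_t$ applied to $Y_0$. This never explodes when $\phi$ has linear growth. Our examples show that adding a drift in $C_b^\infty$ is enough to produce explosion as soon as $\X$ is not regular from the left.
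\end{example}

\appendix
\section{Proof of Lemma~\ref{lem:convex}}\label{app}

For $R\ge1$, define the non-increasing functions
\[
 \alpha(R)=\sup_{I\in\mathcal K}\PP(E\cap\{|I|>R\}),\qquad
 \alpha'(R)=\sup_{I,I'\in\mathcal K}\PP(E\cap\{|I|\vee|I'|>R\}).
\]
We first show that they have the same limit at infinity. Let $x,y\in\R$ satisfy $|x|\vee|y|>4R^2$, and let $\lambda$ be uniform on $[-1,1]$. Then $|x+\lambda y|\le2R$ with probability at most $1/R$. This is clear if $|y|\ge2R^2$. Otherwise $|x+\lambda y|>2R^2$ for every $\lambda$. Since $\frac12(I+\lambda I')\in\mathcal K$ for $I,I'\in\mathcal K$, Fubini's theorem gives
\[
 \alpha'(4R^2)-1/R\le\alpha(R)\le\alpha'(R).
\]
Denote the common limit by $\alpha_\infty$. It suffices to prove that $\alpha_\infty=\PP(E)$.

Choose $I_n\in\mathcal K$ such that the events $E_n=E\cap\{|I_n|>n\}$ satisfy $\PP(E_n)\to\alpha_\infty$. Since $\PP(E_n\cup E_{n'})\le\alpha'(n\wedge n')$, we have
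\[
 \PP(E_n\triangle E_{n'})\le2\alpha'(n\wedge n')-\PP(E_n)-\PP(E_{n'})\longrightarrow0
\]
as $n,n'\to\infty$. So $\one_{E_n}\to\one_{E_\infty}$ in $L^1$, for some $E_\infty\subset E$ with $\PP(E_\infty)=\alpha_\infty$. For $I\in\mathcal K$ and $n\ge R$,
\[
 \PP(E_n)+\PP\big((E\setminus E_n)\cap\{|I|>R\}\big)\le\alpha'(R).
\]
Letting $n\to\infty$ gives $\PP\big((E\setminus E_\infty)\cap\{|I|>R\}\big)\le\alpha'(R)-\alpha_\infty$. Hence $\mathcal K$ is bounded in probability on $E\setminus E_\infty$. By hypothesis this event is null, so $\alpha_\infty=\PP(E)$. \qed

\end{document}
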